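# A Satisfiability Algorithm for CNFs with Few Supports

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider conjunctions of $m$ arbitrary constraints, each on $k$ of $n$ Boolean variables. Restriction methods and the polynomial method count their solutions in time $2^{n-\Omega(n/k)}$. We give a deterministic algorithm that multiplies the term $n/k$ by $2^{\Omega(\sqrt{\log n})}$ whenever $\log m$ is polynomially smaller than both $k$ and $n/k$.

As a consequence, some language in $\mathbf{E}^{\mathbf{NP}}$ requires depth-three circuits of size $2^{\sqrt n\cdot 2^{\Omega(\sqrt{\log n})}}$, unless the clauses below one AND gate use more than $2^{n^{1/2-\epsilon}}$ different sets of variables. The best bound known without this restriction is $2^{\Omega(\sqrt{n\log n})}$.

Our main tool is a Merging Lemma. It splits multiplication by a product of constraints into a part that raises the degree very little and a few parts with large symmetry groups.

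# 1 Introduction

A satisfiability algorithm has *savings* $\mu$ if it runs in time about $2^{n(1-\mu)}$. Impagliazzo, Matthews and Paturi [17] obtained savings $1/O(\log S)^{d-1}$ for $\mathbf{AC}^0$ circuits of size $S$ and constant depth $d$. They also extended the savings $\Omega(1/k)$ for $k$-CNFs [20] to counting. These bounds correspond to Håstad's lower bound of $2^{\Omega(n^{1/(d-1)})}$ [16]. They raised the prospect that better algorithms would lead to better lower bounds.

The lower bound has since moved slightly, by other means. OpenAI [19] proved a depth-three bound of $2^{\omega(\sqrt n)}$. Following work of Chukhin, Li and Zhong [18] reached $2^{\Omega((n\log n)^{1/(d-1)})}$. Larger depth-three bounds are known for the canonical circuits of Goldreich and Wigderson [14, 13], which must be derived from multilinear arithmetic circuits.

Algorithms have also advanced. The 2026 refutations of the Exponential Time Hypothesis by OpenAI and Anthropic give subexponential algorithms for fixed $k$, and for systems of total arity $o(n\sqrt{\log n})$ with $k\le n^{1-\Omega(1)}$. See Gaspers [12]. Alman, Li, Pant, Pratt and Williams [2] count $h$-hypercliques with savings $2^{-\Theta(2^h)}$. These results do not cover the case that matters for depth-three circuits, where $k$ is about $\sqrt n$ and the number of constraints is exponential.

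## 1.1 Our Results and Techniques

An *$(n,m,k)$-system* is a conjunction of $m$ Boolean functions, each depending on at most $k$ of the $n$ variables and given by its truth table. The *support* of a clause is its set of variables. A $k$-CNF with $m$ distinct supports is an $(n,m,k)$-system, although it may have $m2^k$ clauses. We write $\ell=\lceil\log mn\rceil$.

**Theorem 1.1.** *There is a constant $C$ such that the following holds. Let $s$ and $D\ge2$ be integers with*
$$sk\le Dn\qquad\text{and}\qquad \min(s,k)\ge \ell\cdot(D\log n)^{C\log D}.$$
*Then the solutions of an $(n,m,k)$-system can be counted deterministically in time $2^{n-s/4}\mathrm{poly}(n)$.*

Suppose that $\min(k,n/k)\ge n^{\epsilon}\ell$. We may then take $D=2^{\Theta(\sqrt{\epsilon\log n})}$ and $s=\lfloor Dn/k\rfloor$, which gives savings $2^{\Omega(\sqrt{\epsilon\log n})}/k$.

Call an OR-AND-OR circuit an *$(S,m)$-circuit* if it has at most $S$ gates and the clauses below each AND gate have at most $m$ distinct supports. Different AND gates may use different supports. The usual circuits for parity, canonical circuits, and the circuits produced by Valiant's depth reduction [22] all have $m=\mathrm{poly}(n)$.

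**Theorem 1.2.** *In each of the following cases, some language in $\mathbf{E}^{\mathbf{NP}}$ has no $(S(n),m(n))$-circuit for infinitely many $n$.*

1. *$\log S=\sqrt n\cdot2^{c\sqrt{\log n}}$ and $\log m=n^{1/2-\epsilon}$, for any $0<\epsilon<1/2$ and a suitable $c=c(\epsilon)>0$.*
2. *$\log S=\sqrt n\log^a n$ and $\log m=\sqrt n/2^{(\log\log n)^3}$, for any constant $a>0$.*

These results fall short of a new bound for unrestricted $\mathbf{AC}^0$. A general circuit of size $S$ may have about $S$ supports, and our algorithm gains nothing when $\log m$ is close to $k$. The hard language is in $\mathbf{E}^{\mathbf{NP}}$, whereas those of [18, 19] are in $\mathbf P$. The gain over $\sqrt n$ exceeds every power of $\log n$, but it is not polynomial.

The algorithm begins with the deterministic polynomial method of Chan and Williams [8], which uses modulus amplification [5]. From [2] we take the idea of adding and subtracting a copy of a product in which some variables have been exchanged. We use that idea in a quantitative version of their hyperclique algorithm, and again in the Merging Lemma, which is the main new step. The passage to a lower bound follows Williams [23, 24] and Chen and Williams [9].

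# 2 Notation

Logarithms are to base 2, $n$ is sufficiently large, and $L=\lceil\log n\rceil$. Algorithms run on a random access machine, and $O^*$ hides factors polynomial in $n$.

Functions map $\{0,1\}^n$ to $\mathbb Z$ and are identified with multilinear polynomials. All integers that arise have $n^{O(1)}$ bits. A function *ignores* a set of variables if it does not depend on them. We write $\Sigma_Yf$ for the sum of $f$ over all settings of the variables in $Y$. This is a function of the remaining variables. The table of a polynomial in $\nu$ variables can be computed from its coefficients in time $O^*(2^\nu)$.

**Fact 2.1.** *Let $X,X',Y$ be disjoint, with $|X|=|X'|=r$. Let $F=\sum_{j\le J}A_jA'_j$, where each $A_j$ ignores $X$ and each $A'_j$ ignores $X'$. If $J2^{|Y|}\le2^{r/10}$, then $\Sigma_YF$ can be tabulated with $O^*(2^{n-|Y|})$ steps and evaluations of the $A_j,A'_j$.*

Indeed, for each setting of the variables outside $X\cup X'\cup Y$, we need the product of a $2^r\times J2^{|Y|}$ matrix and a $J2^{|Y|}\times2^r$ matrix. Coppersmith's algorithm [10, 24], with Chinese remaindering, takes time $O^*(4^r)$.

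A list of vectors $v\in\mathbb F_2^r$ is *$\epsilon$-biased* if $|\mathbf E_v(-1)^{\langle a,v\rangle}|\le\epsilon$ for every $a\ne0$. Any $j$ linear equations with independent left sides then hold for at least a $2^{-j}-\epsilon$ fraction of the list. If $\epsilon<1$, the list spans $\mathbb F_2^r$, so it has at least $r$ members.

**Fact 2.2.** *There is a constant $c_0$ such that, for $\epsilon\le1/2$, an $\epsilon$-biased list of length at most $r\epsilon^{-c_0}$ can be built in time $\mathrm{poly}(r/\epsilon)$ [3]. So can one of length at most $(2r/\epsilon)^2$ [4].*

**Definition 2.3.** A *board* of depth $T$ with $u$ columns is a family of disjoint, ordered sets of variables of equal size. These are its *cells*, indexed by pairs $(e,i)$ with $e\in[u]$ and $i\in\mathbb F_2^T$. A *register* of level $t$ and size $r$ is a set $c$ of $r$ further variables, together with a linear map $\gamma:\mathbb F_2^r\to\mathbb F_2^u$.

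For $a\in\mathbb F_2^r$, the map $\sigma_a$ on $\{0,1\}^n$ adds $a$ to the register. In each column $e$ with $\gamma(a)_e=1$, it also exchanges the contents of every two cells whose indices $i$ differ exactly in coordinate $t$. The *symmetrizer* of the register is $\Pi f=\sum_a f\circ\sigma_a$.

We have $\sigma_a\sigma_b=\sigma_{a+b}$, and the maps of disjoint registers on one board commute. We will repeatedly use
$$f=\Pi f-\sum_{a\ne0}f\circ\sigma_a. \tag{1}$$

The *straightening* $\Psi$ of a register reads its content $a$, performs the exchanges of $\sigma_a$, and leaves the register unchanged. It is an involution. Adding $a$ to the register before applying $\Psi$ is the same as applying $\sigma_a$ after $\Psi$. Hence
$$(\Pi f)\circ\Psi=\Sigma_c(f\circ\Psi), \tag{2}$$
and this function ignores $c$. Equation (2) remains true if $\Psi$ also includes the straightenings of other, disjoint registers, on the same board or on disjoint boards.

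**Definition 2.4.** Let $E$ be a set of variables. An *operator* relative to $E$ is an integer combination of maps $g\mapsto\psi\cdot(g\circ\sigma)$, where $\sigma$ permutes and negates variables outside $E$. It has *width* at most $w$ if every $\psi$ depends on at most $w$ variables outside $E$. It *acts on* $V$ if every $\psi$ and $\sigma$ involves only variables of $V$.

Let $\deg_E$ denote degree in the variables outside $E$. An operator of width $w$ raises $\deg_E$ by at most $w$. Widths add under composition.

# 3 Main Algorithm

The polynomial method sums over a set $Y$ of $s$ variables after replacing the system by a polynomial of degree $O(s)$ in the constraints. Its degree in the variables is $O(sk)$. Once $sk$ exceeds $n$, this polynomial is too large to write down.

Our polynomial has formal degree $O(Dn)$, and we multiply its factors a few at a time. At each step the Merging Lemma splits the product into two parts. In the first, variables have been exchanged so that the constraints overlap heavily, and the degree grows very slowly. The second is a short sum of terms in which the whole product accumulated so far has been symmetrized. After straightening, such a product ignores many variables. We then put it aside and start a new one.

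Each product put aside accounts for formal degree $\Omega(n)$. Every resulting term therefore consists of one low-degree polynomial and $O(D)$ functions that ignore disjoint sets of variables. The following lemma, proved in Section 3.1, sums such terms.

**Lemma 3.1** (Hyperclique Algorithm). *There is an integer constant $B\ge10^4$ such that the following holds. Let $d\ge0$ and $s\ge L^2$. Let $Y$, $Z$ and $X_i$ $(i\in\mathbb F_2^d)$ be disjoint sets of total size at most $n/2$, with*
$$|Y|=s,\qquad |Z|=z=100^{d+2}s,\qquad |X_i|=M=B^{d+1}sL.$$
*Let $F$ be a sum of at most $2^{5s}$ terms $g\prod_iC_i$. In each term, $C_i$ ignores $X_i$, and $g$ is a sum of at most $2^{z/20}$ products $pq$, where $p$ depends only on $Z$ and $q$ ignores $Z$. Then $\Sigma_YF$ can be tabulated with at most $2^{n-s/2}$ steps and evaluations of the functions $C_i,p,q$.*

The next lemma is proved in Section 3.2.

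**Lemma 3.2** (Merging Lemma). *Let $h\ge2$ be a power of two and $T=3\log h$. Let $\Lambda\ge2$, $r$, $M$ and $k$ be positive integers with*
$$\Lambda^Tr\le M\qquad\text{and}\qquad\Lambda^Tr\,2^{c_0T}\le k.$$
*Put $Q=h^6\lceil M/r\rceil$, and let $|E|+4Qk\le n$. Let $f_1,\dots,f_Q$ be Boolean functions of at most $k$ variables each. In time $O^*(2^{O(Qk)})$ we can find a set $V$ of at most $4Qk$ variables and an identity*
$$f_1\cdots f_Q\cdot g=Og+\sum_\tau\phi_\tau\cdot\Pi_\tau(O_\tau g),$$
*valid for every $g$, with the following properties.*

1. *$O$ and the $O_\tau$ are operators relative to $E$ that act on $V$. Each $\phi_\tau$ depends only on $V$.*
2. *$O$ has width at most $8Qk/h$.*
3. *There are at most $2^{Q+4M/\Lambda}$ indices $\tau$.*
4. *Each $\Pi_\tau$ is a product of symmetrizers. Their registers have total size at least $M$. These registers and their boards are pairwise disjoint and lie in $V\setminus E$.*

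Fix a system and parameters as in Theorem 1.1, and fix a set $Y$ of $s$ variables. Let $\eta=10^{-4}$, and let $h=2^d$ be the least power of two that is at least $40D/\eta$. Take $M$ and $z$ from Lemma 3.1, and put
$$\Lambda=100hM/s,\qquad r=\Lambda h^7\ell.$$
Take $T$ and $Q$ from Lemma 3.2. We have $\Lambda\le(DL)^{O(1)}$ and $T=O(\log D)$. For a large enough $C$, the hypothesis of Theorem 1.1 therefore gives
$$\min(s,k)\ge\Lambda^Tr\,2^{c_0T}.$$
This implies the two displayed conditions of Lemma 3.2, as well as $s\ge100hL^2$ and $k\ge\Lambda h$. Together with $sk\le Dn$, it also gives
$$Q\le\frac{s}{50h^2\ell},\qquad Qk\le\frac nL,\qquad s+4(h+1)Qk\le\eta n,\qquad z\le hM\le\frac n{100}. \tag{3}$$

A *form* is an integer combination of the constraints and the constant 1. Let $W=\lceil(4s+2)/Q\rceil$, so that $WQ\le5s$.

**Lemma 3.3** (Decomposition Algorithm). *There is a set of at most $2^{s/4}$ patterns, depending only on the system and the parameters. Each pattern $\pi$ specifies:*

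- *a set $E_\pi\supseteq Y$ of at most $\eta n$ variables;*
- *an efficiently computable involution $\Psi_\pi$ that reads and changes only variables of $E_\pi\setminus Y$;*
- *at most $h$ disjoint sets $X_{\pi,i}\subseteq E_\pi\setminus Y$ of size $M$.*

*Given a product $P$ of $WQ$ forms, we can compute in time $2^{n/4}$ polynomials of degree at most $4\eta n$ such that*
$$P=\sum_\pi g_\pi\prod_iC_{\pi,i}$$
*and each $C_{\pi,i}\circ\Psi_\pi$ ignores $X_{\pi,i}$.*

*Proof.* Divide the factors into $W$ *windows* of $Q$ forms. Each window expands as $\sum_{\mathbf f}\alpha_{\mathbf f}f_1\cdots f_Q$, where $\mathbf f$ ranges over the $(m+1)^Q\le2^{\ell Q}$ tuples of constraints and constants 1.

We work in rounds, starting with $E=Y$. A round first sets $g$ to the product of the next $\lfloor\eta n/(Qk)\rfloor$ windows, or of all remaining windows if there are fewer. It then absorbs further windows one at a time. By Lemma 3.2, the next window times $g$ equals
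$$\sum_{\mathbf f}\alpha_{\mathbf f}O^{\mathbf f}g+\sum_{\mathbf f,\tau}\phi^{\mathbf f}_\tau\cdot\Pi^{\mathbf f}_\tau\big(\alpha_{\mathbf f}O^{\mathbf f}_\tau g\big).$$

The entire first sum becomes the new $g$, and the round continues. Each term of the second sum opens a branch in which the round ends. In that branch we put aside $\phi^{\mathbf f}_\tau$ and the polynomial $C=\Pi^{\mathbf f}_\tau(\alpha_{\mathbf f}O^{\mathbf f}_\tau g)$. We add the corresponding set $V$ to $E$ and begin a new round on the later windows. When no window remains, $g_\pi$ is the current $g$ times all the functions $\phi$ put aside.

The pattern of a branch records the window and the pair $(\mathbf f,\tau)$ at which each round ended. The objects supplied by Lemma 3.2 depend only on $\mathbf f$ and $E$. Thus the patterns do not depend on the coefficients of the forms.

A round that ends uses more than $\eta n/(Qk)$ windows. Since $WQk\le5Dn$, at most $5D/\eta\le h$ rounds end on any branch. By (3), we always have $|E|+4Qk\le\eta n$. The number of ways to end a round is at most
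$$W2^{(\ell+1)Q+4M/\Lambda}\le n2^{2s/(25h)}.$$
The number of patterns is therefore at most $(2n)^h2^{2s/25}\le2^{s/4}$.

Within a round $E$ is fixed, and
$$\deg_Eg\le\eta n+8WQk/h\le2\eta n.$$
Hence $g$ and $C$ have total degree at most $2\eta n+|E|+4Qk\le3\eta n$. The functions $\phi$ together have degree at most $4hQk\le\eta n$. A polynomial of degree $4\eta n$ has at most $2^{n/100}$ monomials, and every operator acts on $O(n/L)$ variables. The time bound follows.

Let $E_\pi$ be the final $E$, and let $\Psi_\pi$ compose the straightenings of all symmetrizers recorded in $\pi$. Their registers and boards are disjoint, since each round avoids the current $E$. By (2), $C_{\pi,i}\circ\Psi_\pi$ ignores the registers recorded in round $i$. Take $X_{\pi,i}$ to be $M$ of their variables. □

*Proof of Theorem 1.1.* Let $F=f_1\wedge\dots\wedge f_m$. Take a $2^{-s-2}$-biased list $R\subseteq\mathbb F_2^m$ of length at most $64m^24^s\le2^{3s}$. For $v\in R$, define the form $u_v=\sum_iv_i(1-f_i)$. The average of $(-1)^{u_v}$ over $v$ is 1 where $F=1$, and has absolute value at most $2^{-s-2}$ elsewhere. Put
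$$A=\Sigma_Y\sum_{v\in R}(-1)^{u_v}.$$
Then $\Sigma_YF$ is the integer nearest to $A/|R|$ at every point.

Since $|A|\le2^{4s}$, it suffices to know $A$ modulo $2^\Delta$, where $\Delta=4s+2$. For integers $u\ge0$,
$$(-1)^u\equiv\sum_{j<\Delta}(-2)^j\binom uj\pmod{2^\Delta}.$$
So it suffices to tabulate $\Sigma_Y$ of
$$\Delta!\sum_{v\in R}\sum_{j<\Delta}(-2)^j\binom{u_v}{j}.$$
After padding with factors 1, this is a sum of at most $2^{5s}$ products of $WQ$ forms. Apply Lemma 3.3 to each product, in total time at most $2^{n/2}$.

Fix a pattern $\pi$ and collect its terms from all these products. If it has fewer than $h$ factors $C_{\pi,i}$, add constant factors 1 with fresh sets $X_{\pi,i}$. Choose $\lfloor n/(2z)\rfloor\ge n/(4z)$ disjoint sets $Z_j$ of size $z$ that avoid $E_\pi$ and all the $X_{\pi,i}$.

Each monomial of $g_\pi$ has at most $16\eta z$ variables in some $Z_j$. Assign it to the first such $j$. The monomials assigned to $j$ have at most $2^{z/20}$ different intersections with $Z_j$. Their sum is thus a sum of at most $2^{z/20}$ products $pq$, where $p$ is a monomial in $Z_j$ and $q$ ignores $Z_j$. For each $j$, composing with $\Psi_\pi$ now gives an instance of Lemma 3.1.

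To answer its evaluations, tabulate each $q$, and tabulate each $C_{\pi,i}$ on the subcube $X_{\pi,i}=0$. The latter table suffices because $C_{\pi,i}\circ\Psi_\pi$ ignores $X_{\pi,i}$ and $\Psi_\pi$ preserves that subcube. These tables cost
$$O^*\big(2^{5s}(2^{n-M}+2^{n-0.95z})\big)\le O^*(2^{n-s}).$$

Lemma 3.1 then takes time $O^*(2^{n-s/2})$. Since $\Psi_\pi$ does not involve $Y$, we can undo it on the output table. Summing over all $j$ and $\pi$ takes time $O^*(2^{n-s/4})$. Finally, we recover $\Sigma_YF$ and add its $2^{n-s}$ entries. □

## 3.1 Hyperclique Algorithm

At each of $d$ levels we divide the factors into two halves. Either both halves are symmetrized, which leads to smaller instances and a matrix product, or the sets they ignore are partly aligned.

*Proof of Lemma 3.1.* We use induction on $d$. Put $s_t=100^ts$.

Take a $(4^{-d}/2)$-biased list in dimension $3s_d$. Its length $u$ satisfies $3s_d\le u\le3s_d(2\cdot4^d)^{c_0}$. From disjoint coordinates of its $e$th vector, read a bit $\xi_{e,t}$ and vectors $v_{e,t},v'_{e,t}\in\mathbb F_2^{s_t}$ for each $1\le t\le d$.

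Form a board of depth $d$ by choosing $u$ cells $(e,i)$ of size $\beta=\lfloor M/u\rfloor$ inside each $X_i$. If $B$ is large enough, then
$$\beta\ge M/(2u)\ge8\cdot100^{d+2}L. \tag{4}$$
At level $t$, use two registers $c_t,c'_t$ of size $s_t$, outside $Y$, $Z$ and the $X_i$. Their maps are
$$\gamma_t(a)_e=\xi_{e,t}\langle a,v_{e,t}\rangle,\qquad\gamma'_t(a')_e=\xi_{e,t}\langle a',v'_{e,t}\rangle.$$

The given terms form *stage 1*. Write a term of stage $t\le d$ as $P_0P_1$. Here $P_0$ contains the current copies of $g$ and of the $C_i$ with $i_t=0$, and $P_1$ contains the other factors. Then
$$P_0P_1=(\Pi_tP_0)(\Pi'_tP_1)-\sum_{(a_t,a'_t)\ne(0,0)}(P_0\circ\sigma_{a_t})(P_1\circ\sigma'_{a'_t}). \tag{5}$$
The terms of the last sum, with their signs, form stage $t+1$. If $J_t$ is the number of terms of stage $t$, then
$$\log(J_t2^s)\le6s+2\sum_{1\le j<t}s_j\le s_t/10\qquad(1\le t\le d+1). \tag{6}$$

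For a term of stage $t$, call column $e$ *aligned* if, for all $j<t$,
$$\xi_{e,j}=1\qquad\text{and}\qquad\langle a_j,v_{e,j}\rangle+\langle a'_j,v'_{e,j}\rangle=1.$$
These are $2(t-1)$ independent equations. In an aligned column, the copy of $C_i$ ignores the cell with index
$$\big(\gamma_1(a_1)_e,\dots,\gamma_{t-1}(a_{t-1})_e,\ i_t,\dots,i_d\big). \tag{7}$$
Indeed, coordinate $j<t$ becomes $\gamma_j(a_j)_e$ if $i_j=0$ and $1+\gamma'_j(a'_j)_e$ if $i_j=1$, and these are equal.

*The symmetrized terms of stage $t$.* Let $\Psi$ compose the straightenings of $c_t$ and $c'_t$. It is the same map for every term of the stage. By (2), composing the first term on the right of (5) with $\Psi$ gives
$$\Sigma_{c_t}(P_0\circ\Psi)\cdot\Sigma_{c'_t}(P_1\circ\Psi).$$

At least a $2^{1-2t}-4^{-d}/2\ge4^{-t}$ fraction of the columns are aligned and have $\xi_{e,t}=0$. The map $\Psi$ does not touch these columns. Group the factors $C_i$ of $P_0\circ\Psi$ by $(i_{t+1},\dots,i_d)$. By (7), the groups ignore disjoint sets, each of size at least
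$$4^{-t}M/2\ge B^{d-t+1}s_tL.$$
Also $z=100^{d-t+2}s_t$, and the copy of $g$ keeps its form because no map involves $Z$.

Thus $\Sigma_{c_t}(P_0\circ\Psi)$ is an instance of the lemma with parameters $(d-t,s_t)$ and one term. Its sets have no greater total size than before. The same holds for $P_1$, with $g=1$. Tabulate both functions recursively for each of the $J_t$ terms.

One table ignores $c_t$ and the other ignores $c'_t$. By (6) and Fact 2.1, their products can be summed over all terms and over $Y$ in time $O^*(2^{n-s})$. We then undo $\Psi$.

*The terms of stage $d+1$.* This case also covers $d=0$. Each term has at least $4^{-d}u/2\ge s$ aligned columns. By (7), the product $C$ of all its factors $C_i$ ignores one cell in each of them.

Choose $\lceil s/(8L)\rceil$ of these cells, and classify the terms by this choice. There are $O^*(2^{s/8})$ classes. By (4), the chosen cells contain a set $X$ of $z$ variables.

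Within a class we have a sum of at most $J_{d+1}2^{z/20}$ products $(pC)\cdot q$, where $pC$ ignores $X$ and $q$ ignores $Z$. By (6), $J_{d+1}2^s\le2^{z/1000}$. So Fact 2.1 handles each class in time $O^*(2^{n-s})$.

*Running time.* An evaluation in a recursive instance costs polynomially many steps and evaluations in the present one. At every depth of the recursion, the values evaluated are products of at most $n$ original values, so one polynomial bounds all bit lengths. By induction, the total cost is at most
$$\mathrm{poly}(n)\Big(2^{n-7s/8}+\sum_{t=1}^d2^{s_t/10}\,2^{n-s_t/2}\Big).$$
Since $s\ge L^2$, this is at most $2^{n-s/2}$. □

## 3.2 Merging Lemma

*Proof of Lemma 3.2.* We first remove overlaps between the functions. We then treat small bundles of them, and finally combine the bundles. Put $R=h\lceil M/r\rceil$, so that $Q=h^2\cdot R\cdot h^3$.

*Removing overlaps.* At most $Qk/h$ variables are read by more than $h$ of the functions. Divide the functions at random into $h^2$ equal groups. A variable read by $\mu\le h$ functions is read twice within some group with probability at most $\mu^2/h^2\le\mu/h$. So for some division, at most $Qk/h$ such variables are read twice within a group. We find one by exhaustive search.

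Let $H$ contain the variables of both kinds, so $|H|\le2Qk/h$. Within a group, each variable outside $H$ is read at most once. Until the last step, widths are relative to $E\cup H$.

*One bundle.* Divide each group into $R$ bundles of $h^3=2^T$ functions. Index the functions of a bundle as $f_i$, for $i\in\mathbb F_2^T$.

Put $r_t=\Lambda^{t-1}r$ for $1\le t\le T$. Take a $2^{-T}$-biased list in dimension $\sum_tr_t\le\Lambda^Tr$. Its length is at most $k$. Repeat the whole list until its length $u$ lies in $[k,2k]$, and write its $e$th vector as $(v_{e,1},\dots,v_{e,T})$ with $v_{e,t}\in\mathbb F_2^{r_t}$.

Form a board of depth $T$ with $u$ columns and cells of size one. The cells with index $i$ hold the variables of $f_i$ outside $E\cup H$, padded with fresh variables. At level $t$, use a register of $r_t$ fresh variables, with $\gamma_t(a)_e=\langle a,v_{e,t}\rangle$. Fresh variables lie outside $E$, are read by none of the $Q$ functions, and are used only once.

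Let $V$ consist of all variables of all functions, boards and registers. Then $|V|\le Qk+2Qk+Qk$, so enough fresh variables exist.

Start with $g\prod_if_i$. For $t=1,\dots,T$, apply (1) at level $t$ to the product of the current copies of $g$ and of those $f_i$ with $i_t=0$. Stop expanding the symmetrized term, and continue with each term for which $a_t\ne0$. This writes multiplication by $\prod_if_i$ as
$$U_1+\dots+U_T+U_\infty,$$
where $U_t$ collects the terms stopped at level $t$ and $U_\infty$ collects those never stopped. For finite $t$,
$$U_tg=\sum_\alpha\phi_\alpha\cdot\Pi_t(U_{t,\alpha}g). \tag{8}$$
Here $\alpha=(a_1,\dots,a_{t-1})$ takes at most $2^{2r_t/\Lambda}$ values. The function $\phi_\alpha$ is the product of the current copies of the $f_i$ with $i_t=1$. In particular, it does not depend on $g$. The width of $U_t$ is at most the size of the board, which is at most $2h^3k$.

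Consider a term of $U_\infty$, given by nonzero $a_1,\dots,a_T$. In column $e$, the copy of $f_i$ reads only the cell whose $t$th index is $i_t\vee\gamma_t(a_t)_e$ for every $t$. The fraction of the board read by all the copies together is therefore at most
$$\mathbf E_e\prod_{t=1}^T2^{-\gamma_t(a_t)_e}=\mathbf E_e\prod_{t=1}^T\Big(\frac34+\frac14(-1)^{\langle a_t,v_{e,t}\rangle}\Big)\le\Big(\frac34\Big)^T+2^{-T}\le\frac2h.$$
To obtain the first inequality, expand the product. Every nonconstant term is a nontrivial character, and their coefficients sum to at most 1. Hence $U_\infty$ has width at most $4h^2k$.

*One group.* The multipliers of a bundle ignore the boards and registers of the other bundles in its group. So all operations belonging to different bundles of a group commute. Expand multiplication by the whole group as a sum over outcomes $(t_1,\dots,t_R)\in\{1,\dots,T,\infty\}^R$.

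Let $N$ be the sum over the outcomes with fewer than $R/h$ finite entries. Its width is at most
$$R\cdot4h^2k+(R/h)\cdot2h^3k=6Rh^2k.$$

In any other outcome, the registers at the finite entries have total size at least $(R/h)r\ge M$. Each has size at most $M$. We can therefore select some of them with total size in $[M,2M]$.

Expand (8) for the selected bundles only, and commute their factors $\phi_\alpha$ and $\Pi_t$ to the outside. This gives at most $2^{4M/\Lambda}$ terms of the form $\phi\cdot\Pi(O'g)$, where $\Pi$ satisfies property 4. The operators of all unselected bundles remain inside $O'$.

*All groups.* Apply this decomposition to the $h^2$ groups in order, continuing only with the term $N_j$ after group $j$. A symmetrized term from group $j$ takes $N_{j-1}\cdots N_1$ into its operator $O'$, and takes the functions of all later groups into its factor $\phi$. The number of such terms is at most
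$$h^2(T+1)^R2^{4M/\Lambda}\le2^{Q+4M/\Lambda}.$$

The remaining operator is $O=N_{h^2}\cdots N_1$. Its width relative to $E\cup H$ is at most $6Rh^4k=6Qk/h$. Relative to $E$, it is at most $8Qk/h$.

Every object in the construction involves only $V$ and has $2^{O(Qk)}$ terms. This gives the time bound. □

# 4 Lower Bounds

Theorem 1.1 measures a single CNF or the intersection of two. It does not measure the union of exponentially many. We therefore use a proof system whose soundness error is so small that one dense CNF from each circuit suffices. The consistency tests are those of the graph of Feige et al. [11]. We need three known results.

**Fact 4.1** (Short PCPs [6]). *Every language in $\mathbf{NTIME}(2^n)$ has a polynomial-time PCP verifier with $n+O(\log n)$ random bits, proofs of length $2^n\mathrm{poly}(n)$, perfect completeness, and soundness error $1/2$.*

**Fact 4.2** (PCPs of proximity [7], combined with a linear code as in [9]). *There are a constant $\delta>0$, a polynomial-time $\mathbb F_2$-linear encoding $\mathrm{Enc}$, and a polynomial-time map from circuits $G$ to 3-CNFs $\Phi$, with the following properties. If $G(x)=1$, we can compute in polynomial time a string $y(x)$ such that $(\mathrm{Enc}(x),y(x))$ satisfies $\Phi$. If $G(x)=0$, then $(\mathrm{Enc}(x),y)$ violates at least a $\delta$ fraction of the clauses for every $y$.*

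**Fact 4.3** (Expander walks [1]). *Fix $\delta>0$. For a power of two $N$ and an integer $K$, there is a list of $N2^{O(K)}$ tuples, each of $O(K)$ elements of $[N]$, such that any set of density at most $1-\delta$ contains at most a $2^{-3K}$ fraction of them. The length of the list is a power of two, and each tuple is computable from its index in time $\mathrm{poly}(\log N,K)$.*

By repeating clauses and halving $\delta$, we may assume that the number of clauses in Fact 4.2 is a power of two.

*Proof of Theorem 1.2.* By the nondeterministic time hierarchy [21], fix
$$\mathcal L\in\mathbf{NTIME}(2^n)\setminus\mathbf{NTIME}(2^n/n).$$
For an input $w$ of length $n$, put $K=\lceil\log S(10n)\rceil$. Then $\sqrt n\le K\le n^{1/2+o(1)}$.

*Views.* Let $A$ be a circuit with at most $2^K$ gates, whose truth table is a purported PCP proof for $w$. Repeat the verifier along the tuples of Fact 4.3. This gives a circuit $G$ of size $2^{O(K)}$ on $\nu=n+O(K)$ inputs. If the proof is always accepted, then $G$ is identically 1. If $w\notin\mathcal L$, then $G$ accepts at most a $2^{-3K}$ fraction of its inputs.

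Build $\Phi$ from $G$. Let $J$ be the list of $2^{O(K)}$ tuples of clauses given by Fact 4.3. A *view* is a member of $J$ together with an assignment to its variables that satisfies its clauses. There are $2^{O(K)}$ views. Two views *conflict* if they give some variable different values.

*The hard language.* The language $\mathcal H$ has two kinds of inputs, both encoded with a length that is determined by $n$ and is at most $10n$.

- On $(w,i)$, output bit $i$ of the lexicographically first proof for $w$ that is always accepted.
- On $(w,x,v)$, find the first circuit $A$ with at most $2^K$ gates whose truth table is always accepted. Output 1 if the view $v$ agrees with $(\mathrm{Enc}(x),y(x))$.

If the required proof or circuit does not exist, output 0. Both searches take time $2^{O(n)}$ with an $\mathbf{NP}$ oracle, so $\mathcal H\in\mathbf E^{\mathbf{NP}}$. Suppose that $\mathcal H$ has $(S,m)$-circuits at all large lengths.

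*A faster algorithm for $\mathcal L$.* Let $k=C_1K$ for a large constant $C_1$, and let $\theta=2^{K-k+1}$. Guess $A$. For each view $v$, guess a $k$-CNF $F_v(x)$ with at most $m(10n)$ supports. Accept if the following conditions hold for uniform $x$.

1. $\sum_v\Pr[F_v]\ge2^{-K}|J|$.
2. $\Pr[F_v\wedge F_{v'}]\le\theta$ whenever $v$ and $v'$ conflict.
3. $\Pr[F_v\wedge\mathrm{Enc}(x)_i\ne b]\le\theta$ whenever $v$ gives the value $b$ to coordinate $i$ of the encoding.

*Completeness.* Suppose that $w\in\mathcal L$. The circuits for the first kind of input show that a suitable $A$ exists. Guess the first one.

Let $U_v$ be the set of $x$ with $(w,x,v)\in\mathcal H$. The sets belonging to one member of $J$ partition $\{0,1\}^\nu$. Each $U_v$ is a union of at most $2^K$ CNFs, each with at most $2^K$ clauses and at most $m(10n)$ supports.

Choose the one with the most solutions, and delete its clauses of width greater than $k$ to obtain $F_v$. If $U_v$ is empty, take $F_v=0$. Then
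$$\Pr[F_v]\ge2^{-K}\Pr[U_v]\qquad\text{and}\qquad\Pr[F_v\setminus U_v]\le2^{K-k}.$$
All three conditions follow.

*Soundness.* Suppose that $w\notin\mathcal L$ and that conditions 2 and 3 hold. Call $x$ *exceptional* if it lies in one of the events they bound. Exceptional inputs contribute at most $2^{O(K)}\theta$ to the sum in condition 1. This is at most $2^{-3K}$ when $C_1$ is large enough.

For any other $x$, the views with $F_v(x)=1$ agree with each other and with $\mathrm{Enc}(x)$. There is at most one for each member of $J$, and together they extend to an assignment $(\mathrm{Enc}(x),y)$. If $G(x)=0$, Facts 4.2 and 4.3 show that there are at most $2^{-3K}|J|$ of them. Since $\Pr[G(x)=1]\le2^{-3K}$, the whole sum is at most $3\cdot2^{-3K}|J|$. So condition 1 fails.

*Running time.* A parity condition is a disjoint union of $2^{O(\sqrt n)}$ conjunctions, each fixing the parities of $O(\sqrt n)$ blocks of at most $\sqrt n$ variables. The three conditions can therefore be checked by counting the solutions of $2^{O(K)}$ systems. Each has $\nu$ variables, arity $k$, and $\ell=O(\log m(10n))$.

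Apply Theorem 1.1 with $s=C_2K$ and $D=\lceil sk/\nu\rceil=O(K^2/n)$. In case 1,
$$(D\log\nu)^{C\log D}=n^{O(c^2)+o(1)},$$
which is at most $n^{\epsilon/2}$ for small enough $c$. In case 2, the same quantity is $2^{O((\log\log n)^2)}$. In both cases the hypotheses of Theorem 1.1 hold.

The total time is $2^{n+O(K)-s/4}$, which is at most $2^{n-K}$ for large enough $C_2$. A nondeterministic Turing machine simulates this computation with overhead polynomial in $n$ [15]. Hence $\mathcal L\in\mathbf{NTIME}(2^n/n)$, a contradiction. □

The restriction on supports enters this proof only through Theorem 1.1. There it is needed because a pattern spends $\ell$ bits naming each constraint in a window, while that constraint supplies fewer than $k$ bits of symmetry. An algorithm with the same savings for $\ell=\Theta(k)$ would give Theorem 1.2 for all depth-three circuits.
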